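# Causality Bounds on the Boson Peak and the Ioffe-Regel Crossover in Amorphous Materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many glasses the boson peak (BP) lies near the Ioffe-Regel (IR) crossover, and this has been conjectured to hold for every bosonic excitation. We determine what causality and passivity imply about the conjecture, without assuming a line shape or a damping law. The controlling parameter is the fraction $W$ of the static response carried by the spectrum below the peak. For phonon-polaritons, $W>4.89\%$ forces an IR crossover and confines $\omega_{BP}/\omega_{IR}$ to an explicit window, which is $0.61$–$2.06$ at $W=6\%$. The threshold is optimal: below it, the crossover can lie arbitrarily far above the peak or be absent. Every dielectric obeys the optimal bound $\omega_{BP}/\omega_{IR}\le\sqrt{1+16\pi^2}$. Analogous bounds hold for acoustic phonons with an arbitrary frequency-dependent modulus.

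---

***Introduction.*** The low-frequency spectra of glasses show a maximum, the boson peak, when divided by the Debye law. Near the same frequency, sound often reaches the Ioffe-Regel limit, where its mean free path is comparable to its wavelength [1,2]. A recent compilation finds that the two scales are generally close for transverse sound [3]. There are also exceptions: in a Ni-Zr glass the crossover lies almost a decade above the peak [4]. Explanations of the peak include elastic heterogeneity [5], van Hove singularities [6] and resonant coupling to quasi-localized modes [7].

Casella, Baggioli, Mori and Zaccone [8] extended the question to phonon-polaritons. They measured

$$\mathcal C\equiv\omega_{BP}/\omega_{IR}\approx1.25$$

in soda-lime glass. For an oscillator with linewidth $Dk^2$, they found numerically that both frequencies scale as $D^{-0.32}$. They proposed that $\mathcal C$ is of order one in general and that the crossover causes the peak.

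Later theory has remained tied to particular models. Conyuh and Beltukov [9] derived $\mathcal C=\sqrt{3/2}$ for phonons in the soft limit of a random matrix ensemble. Mori *et al.* [10] obtained the terahertz permittivity from a complex shear modulus, and noted that a fitted linewidth transfers poorly between glasses. We know of no model-independent bound on $\mathcal C$.

Here we prove such bounds, from above and from below, and construct media that attain them. Sum rules for passive systems are a standard source of physical limits [11], and multiplying a response by algebraic factors before applying a dispersion relation is Bode's idea [12]. Our additional ingredient is that a reduced spectrum rises until it reaches its peak.

***Theoretical framework.*** Put $z=\omega^2$. A causal, passive response with a finite static value has the Stieltjes form

$$\chi(z)=\chi_\infty+\int_0^\infty\frac{d\mu(\lambda)}{\lambda-z},\qquad \chi_\infty\ge0,\quad d\mu\ge0,\quad \chi_0\equiv\chi(0)<\infty. \tag{1}$$

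On the real frequency axis, approached from above, we define the reduced spectrum and the loss angle,

$$a(\omega)=\frac{\operatorname{Im}\chi}{\omega},\qquad \theta(\omega)=\arg\chi\in[0,\pi].$$

We say that $\chi$ has *class* $p$ if $\theta\le p\pi$ everywhere.

For polaritons, $\chi$ is the refractive index $n=ck/\omega$, with $k=k'+ik''$. We neglect spatial dispersion, as is done when $n$ is extracted from transmission data. The permittivity of an insulator has the form (1). Hence $n=\sqrt\varepsilon$ also has this form, with $p=1/2$, and we call such a medium a *dielectric*. This covers phonon- and exciton-polaritons. If the permeability is also dispersive and of the form (1), as for magnon-polaritons, then $n$ has class $p=1$.

The absorbance is $\alpha=2k''$, so $a=c\alpha/2\omega^2$. The BP is the first maximum of this curve. Precisely, we assume that $\mu$ has a density below $\omega_{BP}^2$, and that $(0,\omega_{BP})$ is the maximal initial interval on which $a$ is nondecreasing. Nothing is assumed about the spectrum above the peak.

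Given a critical angle $0<\theta_c<p\pi$, the IR frequency is

$$\omega_{IR}=\sup\{\omega:\ \theta\le\theta_c\text{ almost everywhere on }(0,\omega)\}.$$

If there is no crossover, then $\omega_{IR}=\infty$ and $\mathcal C=0$. The criterion $k'=4\pi k''$ of Ref. [8] corresponds to $\tan\theta_c=1/4\pi$, and we use it for all polariton numbers.

Equation (1) gives the sum rule $\chi_0-\chi_\infty=(2/\pi)\int_0^\infty a\,d\omega$. We define the *weight of the peak* by

$$W=\frac{2}{\pi\chi_0}\int_0^{\omega_{BP}}a\,d\omega\;\in(0,1]. \tag{2}$$

For polaritons,

$$W=\frac{c}{\pi n(0)}\int_0^{\omega_{BP}}\frac{\alpha(\omega)}{\omega^2}\,d\omega .$$

It can therefore be measured from the static index and the absorbance below the peak.

***Bounds on the crossover.*** With $\sigma=\sqrt{1-W}$ and $\nu=\theta_c/\pi$, define

$$\Phi_W(C)=\frac{C-\sigma}{W}+\operatorname{artanh}\sigma-\operatorname{arcoth}C,\qquad C>1, \tag{3}$$

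$$I_p(C)=\int_0^1(1-s^2)^{\nu-1}(1-C^2s^2)^{p-\nu}\,ds,\qquad 0\le C\le1, \tag{4}$$

$$W_c=\frac1{I_p(0)}=\frac{2\,\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu)}. \tag{5}$$

The function $\Phi_W$ increases from $-\infty$ to $\infty$. The function $I_p$ is strictly decreasing for $p>\nu$.

**Theorem 1.** *Let $\chi$ have class $p\in\{1/2,1\}$ and a BP of weight $W$.*

*(a) $\mathcal C\le\mathcal C_+(W)$, where $\Phi_W(\mathcal C_+)=\frac\pi2\cot\theta_c$.*

*(b) If $W>W_c$, the crossover exists and $\mathcal C\ge\mathcal C_-(W)>0$, where $W I_p(\mathcal C_-)=1$.*

*(c) In a dielectric, $W\le2/\pi$, and almost everywhere below the peak*

$$\frac{k''}{|k|}\le\frac{\omega}{\omega_{BP}}. \tag{6}$$

*In particular, $\mathcal C\le1/\sin\theta_c$.*

For polaritons, $\nu=0.025277$, $W_c=4.89\%$ and $1/\sin\theta_c=\sqrt{1+16\pi^2}\approx12.6$.

**Theorem 2 (optimality).** *Let $\theta_c<\pi/2$.*

*(a) $\mathcal C_+(W)$ is attained in class $1$ for every $W$. For dielectrics with $\tan\theta_c=1/4\pi$ and $4\%\le W\le10\%$, it cannot be lowered by more than $0.002$.*

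*(b) $\mathcal C_-(W)$ is attained in class $p$ whenever $\mathcal C_-\le(1+2p)^{-1/2}$. For every $W<W_c$, there are dielectrics with no crossover, and dielectrics with any prescribed $\mathcal C\in(0,1/\sqrt2]$.*

*(c) All the inequalities of Theorem 1(c) are equalities for one dielectric.*

Both theorems are proved in the Supplementary Material. For polaritons in a dielectric, the attained range of the lower bound is $W_c<W\le6.6\%$. At larger $W$ the bound still holds and exceeds $0.7$, but we do not claim that it is optimal.

***Comparison with experimental data.*** Equations (3) and (4) give the following windows for polaritons in a dielectric.

| $W$ | $5\%$ | $6\%$ | $8\%$ | $10\%$ |
|---|---|---|---|---|
| $\mathcal C_-$ | 0.22 | 0.61 | 0.82 | 0.90 |
| $\mathcal C_+$ | 1.88 | 2.06 | 2.42 | 2.78 |

The lower entries follow from $I_p(C)=W_c^{-1}\,{}_2F_1(\nu-p,\frac12;\nu+\frac12;C^2)$.

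The soda-lime value $\mathcal C\approx1.25$ lies in each window. Conversely, Theorem 1(a) requires $W\ge1.4\%$ for that sample. We have not reanalyzed the data, so this is a prediction, and it has no adjustable parameter.

Measured spectra can have a relaxational upturn at very low frequency. Theorem 1(b) remains valid in that case if $W$ is computed from any nondecreasing function lying below $a$ on $(0,\omega_{BP})$.

***Acoustic phonons.*** Effective-medium and random matrix theories [5,9] describe one acoustic branch by

$$G(z)=\frac3{k_D^3}\int_0^{k_D}\frac{k^2\,dk}{M(z)k^2-z},\qquad g(\omega)=\frac{2\omega}\pi\operatorname{Im}G, \tag{7}$$

or by its lattice analogue. Here $g$ is the density of states of the branch and $M$ is its modulus per unit density. We allow any compliance $1/M$ of the form (1).

Taking $\chi=G$ gives $a=\pi g/2\omega^2$, so the BP is the usual one. The weight

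$$W=\int_0^{\omega_{BP}}\frac{g}{\omega^2}\,d\omega\bigg/\int_0^\infty \frac g{\omega^2}\,d\omega$$

is now the fraction of the classical mean-square displacement carried by modes below the peak.

Sound has loss angle $\delta=\arg(1/M)$ and complex wave number $Q=\omega/\sqrt M$. It crosses the IR limit when $\delta$ exceeds a critical value $\delta_c<\pi/2$. The customary condition that the linewidth equal $\omega/\pi$ [2,3] corresponds to $\tan\delta_c=1/\pi$.

**Corollary.** *(i) The acoustic ratio obeys $\omega_{BP}/\omega_{IR}\le\mathcal C_+(W)$, evaluated at $\theta_c=\delta_c$. This also holds for lattice dispersions.*

*(ii) Choose $q>0$ with $\rho=\pi q/2+q\operatorname{artanh}q<1$, and take $\theta_c=\delta_c+\arcsin\rho$ and $p=1$. If $W>W_c$ and $\Lambda>1/\mathcal C_-(W)$, then somewhere in $(\omega_{BP},\Lambda\omega_{BP})$ either $\delta>\delta_c$ or $|Q|>qk_D$.*

For $\tan\delta_c=1/\pi$, part (i) gives $\mathcal C\le2.11$ at $W=30\%$ and $\mathcal C<5.14$ for every $W$. The threshold in (ii) tends to $17.4\%$ as $q\to0$. A heavy peak is thus accompanied either by an IR crossover or by wave numbers comparable to $k_D$. These are the situations envisaged in Refs. [1,2] and in Ref. [6], respectively.

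As a check, consider the soft limit of Ref. [9]. Above a frequency $\omega_c$ it has $g\propto\sqrt{\omega^2-\omega_c^2}/\omega$ and $\tan\delta=\sqrt{\omega^2/\omega_c^2-1}$. Then

$$W=\frac2\pi\Big(\arccos\sqrt{2/3}-\frac{\sqrt2}3\Big)=9.2\%.$$

With our value of $\delta_c$ the ratio is $\mathcal C=1.17$, and the bound is $1.32$.

***The origin of the coincidence.*** Consider any family of media whose weight stays above some $W_1>W_c$. Theorem 1 confines $\mathcal C$ between two positive constants. The two frequencies therefore have the same scaling exponent with respect to any control parameter, whatever the damping mechanism. A common exponent cannot, by itself, identify that mechanism.

Nor does a peak require a crossover of the polariton. Adding a positive constant to $n$ gives another passive dielectric with exactly the same $\alpha(\omega)$. If $\operatorname{Im}n$ is bounded, a large enough constant removes the crossover. The implication that holds generally runs the other way: a sufficiently heavy peak forces a crossover.

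The model of Ref. [8] is spatially dispersive, so we treat it separately in the Supplementary Material. In its large-$D$ limit the scaling exponent is exactly $1/3$. In that limit the peak always exists, but the crossover exists only for $\varepsilon_0/\varepsilon_\infty>1.454$.

***Conclusions.*** The conjecture that $\omega_{BP}/\omega_{IR}$ is of order one has two halves. In the polariton setting, the upper bound is always true, and we have found its best constant for dielectrics. The lower bound is false in general. It becomes true once the peak carries more than a fraction $W_c$ of the static response, and no smaller fraction suffices. Both bounds depend on one measurable number and can be tested with terahertz or neutron spectra.

---

## Supplementary Material

We set $\omega_{BP}=1$, except in the last subsection. Statements on the real axis hold almost everywhere, and P denotes a principal value.

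### Stieltjes functions

We use two classical facts [13].

1. A function analytic off $[0,\infty)$ is a Stieltjes function if and only if it is nonnegative for $z<0$ and has nonnegative imaginary part for $\operatorname{Im}z>0$.
2. A nonzero function is Stieltjes if and only if it can be written as
$$A\exp\left[\frac1\pi\int_0^\infty\theta(\lambda)\left(\frac1{\lambda-z}-\frac1{\lambda+1}\right)d\lambda\right],\qquad A>0,\quad0\le\theta\le\pi. \tag{8}$$
In that case $\theta$ is its boundary phase.

Multiplication by $(1-z/b)^{-\beta}$ adds $\pi\beta$ to the phase on $(b,\infty)$. By (8), the product is Stieltjes whenever the total phase stays in $[0,\pi]$. Equation (8) also shows that $\sqrt\varepsilon$, and the geometric mean of two Stieltjes functions, are Stieltjes.

### Derivation of the upper bound

Subtract $\chi_0$ from (1) and take $z=x^2$ with $0<x<1$. The spectrum at $\lambda\ge1$ contributes a nonnegative amount, so

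$$\operatorname{Re}\chi(x^2)\ge\chi_0+\frac2\pi\,\mathrm P\!\int_0^1\frac{x^2a(s)}{s^2-x^2}\,ds=\frac2\pi\,\mathrm P\!\int_0^1a(s)L_x(s)\,ds, \tag{9}$$

where we used (2) and defined

$$L_x(s)=\frac1W+\frac{x^2}{s^2-x^2}.$$

The kernel $L_x$ is positive on $(0,\sigma x)$, negative on $(\sigma x,x)$ and positive on $(x,1)$. We discard the first interval. On the other two, monotonicity of $a$ gives $[a(s)-a(x)]L_x(s)\ge0$. Therefore

$$\operatorname{Re}\chi(x^2)\ge\frac2\pi\,a(x)\,\mathrm P\!\int_{\sigma x}^1L_x\,ds=\frac2\pi\,x\,a(x)\,\Phi_W(1/x).$$

If $a(x)=0$, then $a$ vanishes below $x$, and (9) gives $\theta(x)=0$. Otherwise we divide by $\operatorname{Im}\chi=xa(x)$ and obtain

$$\frac\pi2\cot\theta(x)\ge\Phi_W(1/x). \tag{10}$$

Hence $\theta<\theta_c$ for $x<1/\mathcal C_+$. This proves Theorem 1(a).

### Derivation of the lower bound

Suppose that $\theta\le\theta_c$ for $1<\omega<1/C$, where $0\le C\le1$. For $C=1$ this assumption is empty. Define

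$$u(z)=(1-z)^{\nu-1}(1-C^2z)^{p-\nu},\qquad H=\chi u. \tag{11}$$

The phase of $H$ is:

- $\theta$ for $0<z<1$;
- $\theta+\pi-\theta_c$ for $1<z<C^{-2}$;
- $\theta+\pi-p\pi$ for $z>C^{-2}$.

All three lie in $[0,\pi]$, so $H$ is Stieltjes, with $H(0)=\chi_0$. Keeping only the part of its spectrum below $1$ gives

$$\chi_0\ge\frac2\pi\int_0^1a(s)\,u(s^2)\,ds. \tag{12}$$

The weight $u$ is nondecreasing on $(0,1)$, because

$$\frac{u'}{u}=\frac{1-\nu}{1-z}-\frac{(p-\nu)C^2}{1-C^2z}\ge0 .$$

Chebyshev's integral inequality for two nondecreasing functions gives $\int_0^1au\ge\int_0^1a\int_0^1u$. Thus

$$W\,I_p(C)\le1. \tag{13}$$

Taking $C=1$ shows that $WI_p(1)\le1$ always. So $\mathcal C_-\in(0,1]$ exists and is unique when $W>W_c$.

If $\mathcal C\ge1$, there is nothing more to prove. If $\mathcal C<1$, we may take $C=\mathcal C$ in (13), and monotonicity of $I_p$ gives $\mathcal C\ge\mathcal C_-$. This proves Theorem 1(b).

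Inequality (12) does not use monotonicity of $a$, and it remains true when $a$ is decreased. This justifies the remark about relaxational upturns.

### The universal bound for dielectrics

For $p=1/2$ we have $I_p(1)=\pi/2$, so $W\le2/\pi$.

With $C=1$, Eq. (11) shows that $H=n/\sqrt{1-z}$ is Stieltjes. Its dispersion relation and the monotonicity of $a$ give

$$\frac{\operatorname{Re}n(x^2)}{\sqrt{1-x^2}}\ge\frac2\pi\,\mathrm P\!\int_0^1\frac{s^2a(s)\,ds}{\sqrt{1-s^2}\,(s^2-x^2)}\ge\frac2\pi\,a(x)\,\mathrm P\!\int_0^1\frac{s^2\,ds}{\sqrt{1-s^2}\,(s^2-x^2)}=a(x).$$

The last step uses $\mathrm P\!\int_0^1ds/[\sqrt{1-s^2}\,(s^2-x^2)]=0$. Since $\operatorname{Im}n=xa(x)$, we obtain $\sin\theta\le x$. This proves Theorem 1(c).

Equality holds for $n\propto\sqrt{1-\omega^2}+i\omega$, the function underlying Bode's ideal cutoff characteristic [12]. Its reduced spectrum is constant below $1$ and decreasing above. Its phase is $\arcsin\omega$ below $1$ and $\pi/2$ above, and $W=2/\pi$. This proves Theorem 2(c).

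### Media that attain the upper bound

Let $x_0=1/\mathcal C_+$. Take $a=a_0$ on $(\sigma x_0,1)$ and zero elsewhere, with

$$\frac{2a_0}\pi(1-\sigma x_0)=W\chi_0,\qquad\chi_\infty=(1-W)\chi_0.$$

At $x=x_0$, every step leading to (10) is an equality. Since $L_x(\sigma x)=0$, nearby we have

$$\frac\pi2\cot\theta(x)=\Phi_W(1/x)+O\big((x-x_0)^2\big).$$

Because $\Phi_W'>0$, the angle exceeds $\theta_c$ immediately above $x_0$. Hence $\mathcal C=\mathcal C_+$.

This example is not a dielectric, because $\operatorname{Re}\chi$ is negative very close to the edge $\omega=1$. To repair it, let $\tan\theta_c=1/4\pi$ and $0.04\le W\le0.1$. Use the same construction with $1/x_0=C=\mathcal C_+-0.002$. Let $a$ fall linearly to zero on $(1,1+h)$ with $h=0.03$, and reduce $\chi_\infty$ to keep $\chi_0$ fixed.

We first bound the parameters. From (3), $\partial_W\Phi_W<0$, so $\mathcal C_+$ increases with $W$ and $\mathcal C_+\le2.78$. Also $\operatorname{artanh}\sigma<2.30$. The equation for $\mathcal C_+$ then gives $(C-\sigma)/W>17.7$. Consequently

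$$C>1.65,\qquad \frac{2a_0}{\pi}=\frac{\chi_0WC}{C-\sigma}<0.158\,\chi_0 .$$

The new spectrum is an average of boxes whose upper edge $b$ is uniform in $(1,1+h)$. Each box contributes at least $(a_0\omega/\pi)\ln|(b-\omega)/(b+\omega)|$ to $\operatorname{Re}\chi-\chi_0$. The average of $\ln|b-\omega|$ is at least $\ln(h/2)-1$. For $\omega\le2$, therefore,

$$\operatorname{Re}\chi\ge\chi_0-\frac{2a_0}\pi\left[1+\ln\frac{2(3+h)}h\right]>\chi_0\,(1-0.158\times6.31)>0 .$$

For $\omega>2$, we use $\chi_0-\chi_\infty<0.11\chi_0$ and $\omega^2/(\omega^2-s^2)<1.4$ on the support of $a$. Again $\operatorname{Re}\chi>0$, so the medium is a dielectric.

The ramp raises $\frac\pi2\cot\theta(x_0)$ by at most $hC/[2(C^2-1)]<0.015$. Replacing $\mathcal C_+$ by $C$ lowers it by at least $0.002/W\ge0.02$. Thus $\theta(x_0)>\theta_c$ and $\mathcal C>C$. This proves Theorem 2(a).

### Media that attain the lower bound

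Fix $0<C\le(1+2p)^{-1/2}$. With $u$ as in (11), define

$$H(z)=\frac1\pi\int_0^1\frac{\sqrt\lambda\,u(\lambda)}{\lambda-z}\,d\lambda,\qquad\chi=\frac Hu. \tag{14}$$

Set $f(\lambda)=\sqrt\lambda\,(1-C^2\lambda)^{p-\nu}$ for $0<\lambda<C^{-2}$, and $f=0$ for $\lambda\le0$. This function increases on $(0,1]$ and slightly beyond, because $C^{-2}>1+2(p-\nu)$.

For $0<z<1$, we use the standard integral

$$\mathrm P\!\int_{-\infty}^1\frac{(1-\lambda)^{\nu-1}}{\lambda-z}\,d\lambda=\pi\cot(\pi\nu)\,(1-z)^{\nu-1}.$$

It gives

$$\operatorname{Re}H-\cot\theta_c\,\operatorname{Im}H=\frac1\pi\int_{-\infty}^1(1-\lambda)^{\nu-1}\,\frac{f(\lambda)-f(z)}{\lambda-z}\,d\lambda>0 .$$

For $z>1$, $H$ is negative. The phase of $\chi$ is therefore less than $\theta_c$ on $(0,1)$, equal to $\theta_c$ on $(1,C^{-2})$, and equal to $p\pi$ beyond. By (8), $\chi$ has class $p$, and $\omega_{IR}=1/C$.

On $(0,1)$ we have $a=1$. Just above $z=1$,

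$$|H|<\frac{f(1)}\pi\int_{-\infty}^1\frac{(1-\lambda)^{\nu-1}}{z-\lambda}\,d\lambda=\frac{f(1)\,(z-1)^{\nu-1}}{\sin\pi\nu},$$

which gives $a<f(1)/f(z)<1$. The BP is thus at $1$. Finally, $\chi_0=H(0)=(2/\pi)I_p(C)$, so $W=1/I_p(C)$ and the bound is attained.

Now add a positive constant to $\chi$. This leaves $a$ unchanged and lowers $W$ to any smaller positive value. It makes $\theta<\theta_c$ strictly below $\omega=1/C$. The crossover stays at $1/C$, because $|\chi|$ diverges there with phase $p\pi$ from above. With $p=1/2$, this realizes every pair $W<W_c$, $0<\mathcal C\le1/\sqrt2$. Since $W$ and $\theta$ are invariant under rescaling of $\chi$, one can also arrange $n(\infty)=1$.

To remove the crossover, repeat (14) with $p=0$ and $0<C<1$. The function $f$ is again increasing. The phase is now at most $\theta_c$ everywhere, and it vanishes for $\omega>1/C$. This is a dielectric with no crossover, and $W=1/I_0(C)\to W_c$ as $C\to0$. Adding a constant realizes every $W<W_c$, which completes the proof of Theorem 2(b).

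The flat spectrum is not essential. Replacing $\sqrt\lambda$ by $\lambda^{(1+\eta)/2}$ in (14), with $\eta>0$, gives $a=\omega^\eta$ below a strict maximum at $1$. The same estimates apply, and the same weights are approached as $\eta\to0$.

### Derivation of the acoustic bounds

For $\operatorname{Im}z>0$ we have $\operatorname{Im}M\le0$, so each term $1/(Mk^2-z)$ has positive imaginary part. Each term is also positive for $z<0$. Hence $G$ is Stieltjes, and $G(0)$ is finite in three dimensions.

At real frequency, $M=|M|e^{-i\delta}$. Subtracting $\omega^2$ from $Mk^2$ moves its argument toward $-\pi$. Every term in (7) therefore lies in the convex sector $\delta\le\arg\le\pi$, and so $\arg G\ge\delta$. This argument holds for any positive weight in $k$. Combining it with (10) proves part (i) of the Corollary.

For part (ii), put $y=Q/k_D$. For $|y|<1$, integrating (7) gives

$$G=\frac3{Mk_D^2}\left[1+\frac{i\pi y}2-y\operatorname{artanh}y\right].$$

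If $|y|\le q$, the bracket differs from $1$ by at most $\rho$. Hence $\arg G\le\delta+\arcsin\rho$.

Suppose that $\delta\le\delta_c$ and $|y|\le q$ throughout $(1,\Lambda)$. Then (13) gives $WI_1(1/\Lambda)\le1$, which contradicts $\Lambda>1/\mathcal C_-$.

### The diffusive linewidth model at large $D$

The photon branch of Ref. [8] solves

$$\varepsilon=\varepsilon_\infty+\frac{(\varepsilon_0-\varepsilon_\infty)\,\omega_0^2}{\omega_0^2-\omega^2-i\omega Dk^2},\qquad k^2=\frac{\varepsilon\omega^2}{c^2}.$$

Put $e=\varepsilon/\varepsilon_0$, $r=\varepsilon_\infty/\varepsilon_0<1$ and $\xi=D\varepsilon_0\omega^3/(c\omega_0)^2$. As $D\to\infty$ at fixed $\xi$, the equation becomes

$$e-1=i\xi\,e\,(e-r). \tag{15}$$

The discriminant $(1+ir\xi)^2-4i\xi$ changes sign on the positive imaginary $\omega$ axis. A single branch is therefore not of the form (1), which is why this model needs separate treatment.

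Equation (15) contains $\omega$ and $D$ only through $D\omega^3$. Every spectral feature of the limit thus scales as $D^{-1/3}$.

Write $e=me^{i\varphi}$ with $0<\varphi<\pi/2$. Requiring $\xi$ to be real gives

$$m^2\cos\varphi-(r+\cos2\varphi)\,m+r\cos\varphi=0 .$$

Positive roots exist exactly when $\cos\varphi-\sin\varphi\ge\sqrt r$. They form one arc, which is the photon branch. It runs from $e=1$ at $\xi=0$ to $e=r$ at $\xi=\infty$.

Along this arc, $\alpha/\omega^2\propto\xi^{-1/3}\operatorname{Im}\sqrt e$ is positive and vanishes at both ends. A peak therefore exists for every $r$.

The largest angle on the arc obeys $\sin2\varphi_{\max}=1-r$. Since $\theta=\varphi/2$, the limiting spectrum has a crossover if and only if

$$\frac{\varepsilon_0}{\varepsilon_\infty}>\frac1{1-\sin4\theta_c}\approx1.454 .$$
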